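\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{A short proof of the sharp Steklov upper bound\\ for submanifolds of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note derives the Colbois--Verma upper bound for the Steklov eigenvalues of a submanifold of revolution, together with its strictness and its sharpness, from one integral identity.
\end{abstract}

\noindent{\it AMS classification}: 35P15, 58C40

\section{Introduction}

Let $M$ be a smooth, compact, connected Riemannian manifold with boundary $\Sigma$ and outward unit normal $\nu$. A Steklov eigenfunction of $M$, with eigenvalue $\sigma$, is a harmonic function $f\not\equiv0$ such that $\partial_\nu f=\sigma f$ along $\Sigma$. We list the \emph{distinct} eigenvalues as
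$$
0=\sigma_{(0)}(M)<\sigma_{(1)}(M)<\sigma_{(2)}(M)<\cdots .
$$

In dimension $n\ge3$, the geometry of $\Sigma$ alone gives no upper bound for these numbers \cite{CEG}. The situation changes when $M\subset\mathbb R^{n+1}$ is a submanifold of revolution bounded by the unit sphere $\mathbb S^{n-1}$. In this class, Colbois, Girouard and Gittins \cite{CGG} showed that the flat ball minimizes every eigenvalue, and Colbois and Verma \cite{CV} determined the supremum. Our purpose is to give a simpler proof of the latter result.

\begin{theorem}[Colbois--Verma]\label{main}
Let $n\ge3$. Every $n$-dimensional submanifold of revolution $M\subset\mathbb R^{n+1}$ whose boundary is connected and isometric to $\mathbb S^{n-1}$ satisfies
$$
\sigma_{(k)}(M)<k+n-2\qquad\text{for all }k\ge1 .
$$
In particular, the value $k+n-2$ is never attained. It is nevertheless optimal: given $\epsilon>0$, there is such a submanifold $M_\epsilon$ with $\sigma_{(k)}(M_\epsilon)>k+n-2-\epsilon$ for all $k\ge1$.
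\end{theorem}

The proof in \cite{CV} constructs from $M$ a sequence of submanifolds with increasing eigenvalues. It relies on a comparison of mixed problems, on spectral convergence under removal of a small ball, and on bracketing between the Steklov--Dirichlet and Steklov--Neumann spectra of annuli, both computed explicitly. Comparison with annuli is also the method of the later works \cite{Ts,MT} on two boundary components.

\medskip
Here we work on $M$ alone, with no variational principle, mixed problem or explicit solution. If $h(r)$ is the distance to the axis along a unit speed meridian and $\sigma=\sigma_{(k)}(M)$, we show that
\begin{equation}\label{key}
(k+n-2-\sigma)(k+\sigma)=(n-2)\int_0^L\bigl(1-h'(r)\bigr)\,e(r)\,dr ,
\end{equation}
where $e$ is a positive energy density. The right-hand side is positive because $h'\le1$ and $h'\not\equiv 1$. It is small when $h'=1$ on a long initial interval. These two observations give the theorem.

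\medskip
Formula \eqref{key} is the classical Rellich--Pohozaev identity for the conformal vector field $h\,\partial_r$, with its terms regrouped. Identities of this type were applied to the Steklov problem by H\"ormander (see \cite{GKLP}) and in \cite{PS,Xi1,CGH}, to compare the Steklov spectrum with that of the boundary Laplacian. To our knowledge, they have not been used for Theorem \ref{main}. The separation of variables below is well known \cite{Es,Xi2}, and we reprove it for completeness. Xiong \cite{Xi2} also estimates eigenvalues directly from the radial equation, under curvature assumptions. The submanifolds $M_\epsilon$ are those of \cite{CV}, and the energy decay we use for them is a standard argument of Saint-Venant type.

\medskip
Section \ref{general} lists the two standard facts that we assume. Section \ref{revolution} reduces the problem to an ordinary differential equation, and Section \ref{proof} proves \eqref{key} and Theorem \ref{main}.

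\section{General facts about Steklov eigenfunctions and spherical harmonics}\label{general}

Steklov eigenfunctions are smooth up to the boundary, and their boundary values span a dense subspace of $L^2(\Sigma)$; see, for instance, \cite{GP}.

The spherical harmonics span a dense subspace of $L^2(\mathbb S^{n-1})$. Those of degree $k\ge 0$ satisfy $\Delta_0v=\lambda_{(k)}v$, where $\Delta_0$ is the nonnegative Laplacian of the round metric $g_0$ and
$$
\lambda_{(k)}=k(k+n-2).
$$

\section{Submanifolds of revolution}\label{revolution}

From now on, $n\ge3$ and $M$ is as in Theorem \ref{main}. Thus $M$ is the image of the smooth map $(r,p)\mapsto(h(r)p,z(r))$ on $[0,L]\times\mathbb S^{n-1}$, where the meridian $(h,z)$ runs at unit speed from the boundary to the axis. The metric is $dr^2+h(r)^2g_0$, and
$$
h(0)=1,\qquad h>0\ \text{ on }[0,L),\qquad h(L)=0,\qquad |h'|\le1 .
$$

\subsection{The radial equation}

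By a \emph{profile of degree $k$} we mean a function $u\in C^\infty([0,L])$ such that
\begin{equation}\label{ode}
(h^{n-1}u')'=\lambda_{(k)}h^{n-3}u,\qquad u(0)=1 .
\end{equation}
Its energy density is $e=h^{n-1}u'^2+\lambda_{(k)}h^{n-3}u^2$. By \eqref{ode}, $(h^{n-1}uu')'=e$. Since $h(L)=0$, the energy beyond $r$ is
\begin{equation}\label{tail}
T(r):=\int_r^Le=-h^{n-1}(r)\,u(r)\,u'(r).
\end{equation}
It follows that $u>0$ on $[0,L)$. Indeed, if $u(r)=0$ with $r<L$, then $e=0$ on $[r,L]$, so $u'(r)=0$. Uniqueness for the linear equation in \eqref{ode} then contradicts $u(0)=1$.

\subsection{The Steklov spectrum}

\begin{prop}\label{spectrum}
For every $k\ge0$, there is a profile $u$ of degree $k$ with $u'(0)=-\sigma_{(k)}(M)$.
\end{prop}

\begin{proof}
Say that an eigenvalue $\sigma$ \emph{has degree $k$} if $u'(0)=-\sigma$ for some profile $u$ of degree $k$. An eigenfunction $f$ for $\sigma$ satisfies
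$$
\partial_r(h^{n-1}\partial_rf)=h^{n-3}\Delta_0f,\qquad \partial_rf(0,p)=-\sigma f(0,p).
$$
Suppose that $f|_\Sigma$ is not orthogonal to a spherical harmonic $v$ of degree $k$. Integrating both equations against $v$ shows that a multiple of $r\mapsto\int_{\mathbb S^{n-1}}f(r,p)v(p)\,dp$ is a profile, and that $\sigma$ has degree $k$. By the two density statements of Section \ref{general}, every eigenvalue has some degree, and every $k\ge 0$ is the degree of some eigenvalue.

Now let $\sigma,\tilde\sigma$ have degrees $k,\tilde k$, with profiles $u,\tilde u$. Integrating the derivative of $h^{n-1}(u\tilde u'-\tilde uu')$ over $[0,L]$ gives
$$
\tilde\sigma-\sigma=(\lambda_{(\tilde k)}-\lambda_{(k)})\int_0^Lh^{n-3}u\tilde u .
$$
The integral is positive, so $\tilde\sigma-\sigma$ and $\tilde k-k$ have the same sign or are both zero. The degree is therefore an increasing bijection from the set of eigenvalues onto $\{0,1,2,\dots\}$. Hence $\sigma_{(k)}(M)$ has degree $k$.
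\end{proof}

\section{Proof of the main theorem}\label{proof}

Fix $k\ge1$, write $\sigma=\sigma_{(k)}(M)$ and $\lambda=\lambda_{(k)}$, and let $u$ be given by Proposition \ref{spectrum}. Then $e>0$ on $[0,L)$, and \eqref{tail} gives $T(0)=\int_0^Le=\sigma$.

\begin{prop}\label{identity}
Identity \eqref{key} holds.
\end{prop}

\begin{proof}
Write $h^nu'^2=h^{2-n}(h^{n-1}u')^2$ and differentiate on $[0,L)$ using \eqref{ode}. The terms in $uu'$ cancel, and we obtain
$$
\bigl(\lambda h^{n-2}u^2-h^nu'^2\bigr)'=(n-2)\,h'e .
$$
The expression in parentheses equals $\lambda-\sigma^2$ at $r=0$ and vanishes at $r=L$. Thus
\begin{equation}\label{rellich}
\sigma^2-\lambda=(n-2)\int_0^Lh'e .
\end{equation}
Subtract this from $(n-2)\sigma=(n-2)\int_0^Le$, and note that
\[
\lambda+(n-2)\sigma-\sigma^2=(k+n-2-\sigma)(k+\sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The strict bound.} We have $h'\le1$, and $h'\not\equiv1$ because $h(L)<h(0)$. So the right-hand side of \eqref{key} is positive, which means that $\sigma<k+n-2$.

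\medskip
\emph{Sharpness.} Given $R>0$, let the meridian run horizontally from $(1,0)$ to $(1+R,0)$, make a smooth U-turn, and return horizontally to the axis. It generates a smooth submanifold of revolution $M$, flat near the pole, with $h(r)=1+r$ on $[0,R]$.

Since $\lambda\ge k^2$, formula \eqref{tail} gives
$$
he\ge h^{n-2}\bigl(h^2u'^2+k^2u^2\bigr)\ge-2k\,h^{n-1}uu'=2kT .
$$
Hence $(h^{2k}T)'=h^{2k-1}(2kT-he)\le0$ on $[0,R]$, and $T(R)\le\sigma(1+R)^{-2k}$. As $1-h'$ vanishes on $[0,R]$ and is at most $2$ elsewhere, \eqref{key} yields
$$
k+n-2-\sigma\le\frac{2(n-2)\,T(R)}{k+\sigma}<\frac{2(n-2)}{(1+R)^{2k}} .
$$
For large $R$, this is less than $\epsilon$ for every $k\ge1$.
\end{proof}

\begin{rem}
Adding $(n-2)\sigma=(n-2)\int_0^Le$ to \eqref{rellich} gives the companion formula
$$
(\sigma-k)(\sigma+k+n-2)=(n-2)\int_0^L(1+h')\,e .
$$
So $\sigma_{(k)}(M)\ge k$, with equality exactly when $h'\equiv-1$, that is, when $M$ is the flat unit ball. This recovers, for the distinct eigenvalues, the lower bound of \cite{CGG} and its equality case.
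\end{rem}

\end{document}
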